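\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Prefix}{\mathsf{Prefix}}
\newcommand{\Substr}{\mathsf{Substr}}
\newcommand{\Suffix}{\mathsf{Suffix}}
\newcommand{\CDAWG}{\mathsf{CDAWG}}
\newcommand{\MR}{\mathsf{MR}}
\newcommand{\D}{\mathsf{d}}
\newcommand{\size}{\mathsf{e}}
\newcommand{\nodes}{\mathsf{m}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SP}{\mathcal{S}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hTp}{\widehat{T'}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\begin{document}

\title{A short proof of constant sensitivity for CDAWGs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

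\begin{abstract}
The \emph{compact directed acyclic word graph} (\emph{CDAWG}) [Blumer et al.\ 1987] of a string $T$ is a text index whose size $\size$ is the number of right-extensions of the maximal repeats of $T$.
Hamai, Fujimaru, and Inenaga proved that after one edit, anywhere in $T$, the size is at most $8\size+4$.
We give a short, self-contained proof of their theorem, with the smaller bound $6\size+2$.
One further lemma lowers the bound to $4\size+6$, and we show that the factor $4$ is optimal.
\end{abstract}

\section{Introduction}

The \emph{compact directed acyclic word graph} (\emph{CDAWG})~\cite{Blumer1987} of a string $T$, written $\CDAWG(T)$, is the index that results from sharing the identical subtrees of the suffix tree~\cite{Weiner1973} of $T$.
Apart from the sink, its nodes are the maximal repeats of $T$, and its edges are their right-extensions.
On repetitive texts the number $\size$ of edges can be far below the text length, and $O(\size)$ space suffices for pattern matching~\cite{BelazzouguiC17}.

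Akagi et al.~\cite{AkagiFI2023} introduced the \emph{multiplicative sensitivity} of such a size measure, which is the largest factor by which one insertion, deletion, or substitution can increase it.
For edits at the left end of $T$, Fujimaru et al.~\cite{FujimaruNI25} showed that the sensitivity of $\size$ is asymptotically $2$.
For edits at arbitrary positions, Hamai, Fujimaru, and Inenaga~\cite{HamaiFI25} proved that the new size is at most $8\size+4$.
Their proof sorts the maximal repeats of the edited string into six classes, distinguishes five types according to the leftmost and rightmost occurrences that cross the edit, and takes fifteen lemmas.
The conference version~\cite{HamaiFI26} uses the same classes and adds a sharper bound for strings with an end-marker.
Fujimaru and Inenaga~\cite{FujimaruI25} refine the count, starting from the lemmas of~\cite{HamaiFI25}, in their study of CDAWG-grammars.
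They also give strings on which a substitution asymptotically triples $\size$.

In this paper we prove the theorem of~\cite{HamaiFI25} without classifying maximal repeats.
We view the edges of $\CDAWG(T)$ as the branching edges of a trie, and insert into this trie a small number of suffixes of the edited string $T'$.
Each insertion creates at most two branching edges.
A single argument then shows that every edge of $\CDAWG(T')$ that is still missing is a copy of a right-extension of a string that starts just after the edit.
This gives the bound $6\size+2$.
The proof occupies Sections~\ref{sec:around} and~\ref{sec:upper}.
It uses no periodicity argument and does not distinguish between the three edit operations.

Some ingredients come from earlier work.
Crossing occurrences are the starting point of~\cite{HamaiFI25}, and our sets $\PP$, $\SP$, and $\JJ$ play the roles of the strings $P_{x_G}$, $S_{x_G}$, and $J_x$ there, which are likewise charged to maximal repeats of $T$.
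The extension of a repeat to a maximal one goes back to~\cite{Blumer1987}, and special substrings are a standard tool in combinatorics on words~\cite{Cassaigne97}.
The simplification comes from the trie, which removes the case analysis, and from comparing numbers of occurrences, which yields all three injections at once.

Section~\ref{sec:tight} is not needed for this proof.
It shows that the optimal factor is $4$, which closes the gap between $2$ and $8$ left open in~\cite{HamaiFI25}.

\section{Preliminaries}

\subsection{Strings}

We consider strings over an alphabet $\Sigma$, whose elements are called \emph{characters}.
We write $\varepsilon$ for the empty string and $\ed$ for the edit distance.
The sets $\Prefix(T)$, $\Substr(T)$, and $\Suffix(T)$ of prefixes, substrings, and suffixes of $T$ all include $\varepsilon$ and $T$.

For $T \in \Sigma^*$, let $\hT = \# T \$$, where $\#$ and $\$$ are two markers outside $\Sigma$.
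A \emph{symbol} is a character or a marker.
The markers serve only the analysis: all CDAWGs are those of the unmarked strings.
Let $\occ_T(x)$ be the number of occurrences of $x$ in $\hT$, with $\occ_T(\varepsilon) = |\hT|+1$.
We call $x$ a \emph{repeat} of $T$ if $\occ_T(x) \geq 2$.
A repeat contains no marker.

A \emph{border} of $y$ is a shorter string that is both a prefix and a suffix of $y$.
For $y \in \Substr(\hT)$,
\begin{equation} \label{eq:border}
  \occ_T(x) > \occ_T(y) \quad \text{if $x$ is a border of $y$,}
\end{equation}
because each occurrence of $y$ begins with an occurrence of $x$, and the last one ends with yet another.

\subsection{Special substrings and maximal repeats}

A string $x$ is \emph{left-special} in $T$ if $ax, bx \in \Substr(\hT)$ for two distinct symbols $a,b$.
It is \emph{right-special} in $T$ if $xa, xb \in \Substr(\hT)$ for two distinct symbols $a,b$.
In either case $x$ is a repeat.
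The empty string has both properties, and every prefix of a left-special string is left-special.

For $T \neq \varepsilon$, the set $\MR(T)$ of \emph{maximal repeats} consists of the strings that are both left-special and right-special in $T$.
This is the set $\mathsf{M}(T) \setminus \{T\}$ of~\cite{HamaiFI25}.
Indeed, a repeat is left-special exactly when it is a prefix of $T$ or is preceded by two distinct characters, and symmetrically on the right.
The only non-repeat that meets both of these conditions is $T$.

\subsection{CDAWGs}

For any string $x$, let $\D_T(x)$ be the number of characters $c \in \Sigma$ with $xc \in \Substr(T)$.
As in~\cite{HamaiFI25}, we identify the \emph{edges} of $\CDAWG(T)$ with the pairs $(x,c)$ such that $x \in \MR(T)$, $c \in \Sigma$, and $xc \in \Substr(T)$.
The \emph{size} of $\CDAWG(T)$ is thus
\[
  \size(T) = \sum_{x \in \MR(T)} \D_T(x),
\]
and $\size(\varepsilon) = 0$.
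At most one occurrence of a maximal repeat is at the end of $T$, so every term of the sum is positive and $|\MR(T)| \leq \size(T)$.

\subsection{Sensitivity of CDAWG size and our results}

The multiplicative sensitivity for insertions, deletions, or substitutions is the maximum of $\size(T')/\size(T)$ over the strings $T$ of a given length $n \geq 1$ and the strings $T'$ obtained from $T$ by one such operation.
Throughout, we write $\size = \size(T)$ and $\nodes = |\MR(T)|$.

\begin{theorem} \label{theo:main}
  If $T \neq \varepsilon$ and $\ed(T,T') = 1$, then
  \[
    \size(T') \leq 2\size + 4\nodes + 2 \leq 6\size + 2.
  \]
  In particular, $\size(T')/\size(T) \leq (8\size+4)/\size$ for every insertion, deletion, and substitution.
\end{theorem}

The last sentence is the main theorem of~\cite{HamaiFI25}.
The following supplement determines the best factor.

\begin{theorem} \label{theo:tight}
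  If $T \neq \varepsilon$ and $\ed(T,T') = 1$, then $\size(T') \leq 4\size+6$.
  For each of the three edit operations, there are binary strings $T$ and $T'$ with arbitrarily large $\size$ and $\size(T') \geq 4\size - 56$.
\end{theorem}

\section{Substrings around the edited position}
\label{sec:around}

We may assume $T' \neq \varepsilon$.
Whatever the edit operation is, we can write $T = AuB$ and $T' = AvB$ with $|u|,|v| \leq 1$.
With $L = \#A$ and $R = B\$$, we have
\[
  \hT = LuR \qquad \text{and} \qquad \hTp = LvR.
\]
The growth of the CDAWG will be charged to three sets of strings that touch the edited position in $T$:
\begin{align*}
  \PP &= \{P \in \Suffix(A) \mid P \text{ is left-special in } T\}, \\
  \SP &= \{S \in \Prefix(B) \mid S \text{ is right-special in } T\}, \\
  \JJ &= \Suffix(A) \cap \Prefix(B).
\end{align*}

\subsection{Correspondence between $\PP$, $\SP$, $\JJ$ and $\MR(T)$}

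Call a set of repeats of $T$ \emph{separated} if its members have pairwise different values of $\occ_T$.

\begin{lemma} \label{lem:injection}
  Every separated set has an injection $x \mapsto \bar{x}$ into $\MR(T)$ such that $\D_T(\bar{x}) = \D_T(x)$ whenever $x$ is right-special in $T$.
\end{lemma}

\begin{proof}
  If a repeat is not left-special, then the same symbol precedes all of its occurrences.
  Prepending this symbol changes neither the number of occurrences nor the set of symbols that follow them.
  Extend $x$ in this way until it is left-special, and then symmetrically to the right until it is also right-special.
  The result $\bar{x}$ lies in $\MR(T)$, and the map is injective because $\occ_T(\bar{x}) = \occ_T(x)$.
  If $x$ is right-special, then nothing is added on the right, so $\D_T(\bar{x}) = \D_T(x)$.
\end{proof}

\begin{lemma} \label{lem:sets}
  Each of $\PP$, $\SP$, and $\JJ$ is separated.
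  Hence $|\PP| \leq \nodes$, $|\JJ| \leq \nodes$, and $\sum_{S \in \SP} \D_T(S) \leq \size$.
\end{lemma}

\begin{proof}
  The members of $\PP$ and $\SP$ are repeats because they are special, and those of $\JJ$ because they occur in both $A$ and $B$.
  Let $x$ and $y$ belong to the same set, with $|x| < |y|$.
  In $\PP$, the string $x$ is a suffix of $y$.
  Being left-special, it also occurs after a symbol other than the one that precedes this suffix in $y$, so $\occ_T(x) > \occ_T(y)$.
  The case of $\SP$ is symmetric.
  In $\JJ$, the string $x$ is a border of $y$, and (\ref{eq:border}) applies.
  The three bounds now follow from Lemma~\ref{lem:injection}.
\end{proof}

\subsection{Crossing occurrences}

An occurrence of a non-empty string in $\hTp = LvR$ is \emph{crossing} if it lies neither inside the prefix $L$ nor inside the suffix $R$.
If a string does not occur in $\hT$, then all of its occurrences in $\hTp$ are crossing.

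\begin{definition}
  For $S \in \Prefix(B)$, let $\lambda(S)$ be the longest suffix of $LvS$ that occurs in $\hT$.
\end{definition}

\begin{lemma} \label{lem:lambda}
  Let $x \in \Substr(\hT)$ be left-special in $T'$ but not in $T$.
  Then $x = \lambda(S)$ for some $S \in \Prefix(B) \cap \Suffix(x)$.
\end{lemma}

\begin{proof}
  For some symbol $b$, the string $bx$ occurs in $\hTp$ but not in $\hT$, so it has a crossing occurrence.
  This occurrence ends after $L$, and it ends before $\$$ because $x$ is a non-empty repeat of $T'$.
  As $|v| \leq 1$, it ends where $LvS$ ends, for some $S \in \Prefix(B)$.
  It does not lie inside $R$, so $S$ is a suffix of $x$.
  Finally, $x$ occurs in $\hT$ and $bx$ does not, so $x = \lambda(S)$.
\end{proof}

The following suffixes of $\hTp$ are the ones that we will insert into the trie.

\begin{definition}
  Let $\Gamma = \{R\} \cup \{PvR \mid P \in \Suffix(A) \text{ is left-special in } T'\}$.
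\end{definition}

\begin{lemma} \label{lem:gamma}
  \textup{(a)} $|\Gamma| \leq |\PP| + |\JJ| + 1$.

  \noindent
  \textup{(b)} If $x$ is left-special in $T'$, $c$ is a symbol, and $xc$ has a crossing occurrence, then $xc$ is a prefix of a string in $\Gamma$.
\end{lemma}

\begin{proof}
  (a) Let $P \in \Suffix(A)$ be left-special in $T'$.
  If $P \notin \PP$, then Lemma~\ref{lem:lambda} gives $P = \lambda(S)$ with $S \in \Prefix(B) \cap \Suffix(P) \subseteq \JJ$.
  So there are at most $|\PP| + |\JJ|$ such strings $P$.

  (b) The occurrence starts before $R$, so the suffix of $\hTp$ that starts with it is $PvR$ for a possibly empty suffix $P$ of $L$.
  The occurrence ends after $L$, so $P$ is a prefix of $x$ and is therefore left-special in $T'$.
  In particular $P$ does not contain $\#$.
  Hence $P \in \Suffix(A)$ and $PvR \in \Gamma$.
\end{proof}

\section{Upper bound for total out-degrees of nodes}
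\label{sec:upper}

\begin{definition}
  A \emph{fork} of a set of strings is a pair $(x,c)$ of a string and a symbol such that, for some symbol $c' \neq c$, both $xc$ and $xc'$ are prefixes of strings in the set.
\end{definition}

In the trie of the set, the forks are the edges that leave a node with at least two children.
Let
\[
  W_0 = \{xc \in \Substr(\hT) \mid x \text{ is left-special in } T,\ c \text{ is a symbol}\}
  \qquad \text{and} \qquad
  W = W_0 \cup \Gamma.
\]
We count first the edges of $\CDAWG(T')$ that are forks of $W$, and then the others.

\subsection{Upper bound w.r.t.\ the forks of $W$}

\begin{lemma} \label{lem:forks}
  $W$ has at most $\size + 2|\Gamma|$ forks $(x,c)$ with $c \in \Sigma$.
\end{lemma}

\begin{proof}
  If $(x,c)$ is a fork of $W_0$, then $x$ is right-special in $T$.
  It is also left-special, as a prefix of a left-special string.
  So the forks of $W_0$ with $c \in \Sigma$ are among the $\size$ edges of $\CDAWG(T)$.

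  Now insert the strings of $\Gamma$ into the trie of $W_0$ one at a time.
  Each insertion attaches at most one path to one existing node.
  Only two edges can become forks: the first edge of this path, and the old out-edge of that node if it had exactly one.
\end{proof}

\subsection{Upper bound w.r.t.\ the remaining edges}

\begin{lemma} \label{lem:rest}
  If an edge $(x,c)$ of $\CDAWG(T')$ is not a fork of $W$, then $x = \lambda(S)$ for some $S \in \SP$ with $Sc \in \Substr(T)$.
  Hence there are at most $\size$ such edges.
\end{lemma}

\begin{proof}
  Consider the symbols $z$ that follow $x$ in $\hTp$, and call $z$ \emph{covered} if $xz$ is a prefix of a string in $W$.
  Since $x$ is left-special in $T'$, Lemma~\ref{lem:gamma}(b) shows that
  \begin{equation} \label{eq:uncovered}
    xz \in \Substr(\hT) \quad \text{for every uncovered } z.
  \end{equation}
  At least two symbols follow $x$ in $\hTp$, and $c$ is one of them.
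  As $(x,c)$ is not a fork, one of these symbols, say $z$, is uncovered.
  Then $xz \in \Substr(\hT) \setminus W_0$, so $x$ occurs in $\hT$ and is not left-special in $T$.
  By Lemma~\ref{lem:lambda}, $x = \lambda(S)$ for some $S \in \Prefix(B) \cap \Suffix(x)$.

  Let $c'$ be the symbol such that $Sc'$ is a prefix of $R$.
  The occurrence of $xc'$ at the end of $LvSc'$ is a prefix of $R \in \Gamma$ if $x = S$, and is crossing otherwise.
  So $c'$ is covered, by Lemma~\ref{lem:gamma}(b), and thus $c' \neq z$.
  Both $Sc'$ and $Sz$ occur in $\hT$, which proves $S \in \SP$.
  Moreover, since $c'$ is covered and $(x,c)$ is not a fork, either $c = c'$ or $c$ is uncovered.
  In both cases $Sc$ occurs in $\hT$, in the second by (\ref{eq:uncovered}).
  As $Sc$ contains no marker, it occurs in $T$.

  The pair $(S,c)$ determines the edge $(\lambda(S),c)$, and by Lemma~\ref{lem:sets} there are at most $\sum_{S \in \SP} \D_T(S) \leq \size$ such pairs.
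\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  Lemmas~\ref{lem:forks}, \ref{lem:rest}, and~\ref{lem:gamma}(a) give
  \begin{equation} \label{eq:total}
    \size(T') \leq (\size + 2|\Gamma|) + \size \leq 2\size + 2(|\PP| + |\JJ|) + 2.
  \end{equation}
  By Lemma~\ref{lem:sets}, $|\PP| + |\JJ| \leq 2\nodes \leq 2\size$.
\end{proof}

\section{The optimal factor}
\label{sec:tight}

The proof of Theorem~\ref{theo:main} is complete.
This section proves Theorem~\ref{theo:tight}.

\subsection{Upper bound}

If every maximal repeat of $T$ has out-degree at least two, for instance if $|T| \geq 2$ and the last character of $T$ is unique, then $\nodes \leq \size/2$ and Theorem~\ref{theo:main} already gives $\size(T') \leq 4\size+2$.
In general, the bound $4\size+6$ follows from (\ref{eq:total}) and the next lemma.

\begin{lemma} \label{lem:sharp}
  $|\PP| + |\JJ| \leq \size + 2$.
\end{lemma}

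\begin{proof}
  List $\JJ$ as $J_0, \ldots, J_t$ by increasing length.
  Let $k$ be the least index below $t$ such that no $S \in \Prefix(B)$ satisfies $|J_k| \leq |S| < |J_{k+1}|$ and $\D_T(S) \geq 2$, and let $k = t$ if there is no such index.
  Then $\SP$ contains $k$ strings $S$ with $\D_T(S) \geq 2$.
  By Lemmas~\ref{lem:injection} and~\ref{lem:sets}, so does $\MR(T)$, and hence $\nodes + k \leq \size$.
  Since $|\JJ| = t+1$, it remains to prove
  \begin{equation} \label{eq:goal}
    |\PP| + (t-k-1) \leq \nodes.
  \end{equation}
  For $k = t$ this follows from Lemma~\ref{lem:sets}.
  Otherwise write $J = J_k$ and $J_{k+1} = JQ$, and note that $JQ$ ends with $J$.
  We claim that, whenever $Jw \in \Substr(T)$,
  \begin{enumerate}
    \item[(i)] $w$ is a prefix of $QQQ\cdots$, and
    \item[(ii)] if $Jw$ ends with $J$, then $w$ is a power of $Q$.
  \end{enumerate}
  By the choice of $k$, we have $\D_T(JQ') = 1$ for every proper prefix $Q'$ of $Q$.
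  So $w$ is a prefix of $Q$ or begins with $Q$.
  As $JQ$ ends with $J$, induction on $|w|$ gives (i).
  For (ii), write $w = Q^iQ'$, where $Q = Q'Q''$ and $Q'' \neq \varepsilon$.
  Then $JQ'$ is a suffix of $Jw$ and so ends with $J$.
  Thus $JQ''$ is a suffix of $JQ$, and by (i) it is also a prefix of $JQ$.
  It is therefore a member of $\JJ$ longer than $J_k$, which forces $Q'' = Q$ and $w = Q^i$.

  Let $y$ be the longest suffix of $A$ that is a repeat of $T$.
  It ends with $J_{k+1}$, and hence with $J$.
  Two occurrences of $y$ give a substring $yw$ of $T$ that ends with $y$, where $w \neq \varepsilon$.
  By (ii), $w$ is a power of $Q$.
  Since $y$ is a suffix of $yw^j$ for all $j$, it is a suffix of a power of $Q$, and so $yQ$ ends with $y$.
  Consequently $yQ^j$ is a border of $yQ^{j+1}$ for all $j \geq 0$.

  By (ii), the strings $J_{k+1}, \ldots, J_t$ have the form $JQ^i$ with distinct $i \geq 1$, so $|B| \geq (t-k)|Q|$.
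  Applying (i) to $w = uB$ shows that $yQ^{t-k}$ occurs in $T$.
  Now (\ref{eq:border}) gives
  \[
    \occ_T(y) > \occ_T(yQ) > \cdots > \occ_T(yQ^{t-k}) \geq 1.
  \]
  Every member of $\PP$ is a suffix of $y$ and thus occurs at least $\occ_T(y)$ times.
  Hence $\PP$ remains separated when we add the $t-k-1$ further repeats $yQ^j$ with $0 < j < t-k$, and Lemma~\ref{lem:injection} gives (\ref{eq:goal}).
\end{proof}

\subsection{Lower bound}

Like the examples in~\cite{FujimaruNI25,FujimaruI25}, ours consists of two periodic blocks.
The edit changes both the point where the first period stops and the point where the second one starts.

\begin{lemma} \label{lem:lower}
  Let $Z_i = \tb(\mathtt{aaab})^i$.
  For $h \geq 1$ and $g \in \{\ta, \mathtt{ab}, \mathtt{aba}\}$, let
  \[
    T = \mathtt{aa}\, Z_h\, \mathtt{aa}\, Z_h\, \mathtt{aa}\, \tb
    \qquad \text{and} \qquad
    T' = \mathtt{aa}\, Z_h\, g\, Z_h\, \mathtt{aa}\, \tb.
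  \]
  Then $\size(T) \leq 2h+14$ and $\size(T') \geq 8h$.
\end{lemma}

\begin{proof}
  At most four maximal repeats of $T$ contain no $\tb$.
  Let $x \in \MR(T)$ contain $\tb$.
  In $\hT$, every $\tb$ is preceded by $\mathtt{aa}$ and every $\mathtt{aaab}$ by $\tb$, so the left-special string $x$ begins with $\mathtt{aab}$.
  Some occurrence of $x$ is not preceded by $\ta$, and so starts at one of the three displayed blocks $\mathtt{aa}$.
  The suffixes of $T$ that start there are prefixes of $T$, hence so is $x$.
  Since $x$ is a repeat and the second and last occurrence of $\mathtt{baab}$ ends $T$, the string $x$ is a prefix of $\mathtt{aa}Z_h\mathtt{aab}$.
  Being right-special, $x$ ends with $\mathtt{baa}$ or is a suffix of $T$.
  This leaves $\mathtt{aa}Z_i\mathtt{aa}$ for $0 \leq i \leq h$, $\mathtt{aab}$, and $\mathtt{aa}Z_h\mathtt{aab}$.
  Thus $\nodes \leq h+7$, and $\size(T) \leq 2h+14$ because $T$ is binary.

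  In $T'$, the first $Z_h$ is followed by $\mathtt{ab}$ and the second by $\mathtt{aab}$.
  The second is preceded by $\tb\ta^{\ell}$ for some $\ell \in \{0,1\}$.
  Consider the $4h$ distinct strings
  \[
    x = \ta^s Z_i\, \ta^r \qquad (0 \leq i < h,\ s \in \{\ell,2\},\ r \in \{1,2\}).
  \]
  The string $x\ta$ is a prefix of $\ta^s Z_h$, so it occurs in $\hTp$ after $\#$ or after $\tb$.
  The string $\ta x \tb$ is a suffix of $Z_h \ta^r \tb$, so it also occurs in $\hTp$.
  Hence $x \in \MR(T')$ and $\D_{T'}(x) = 2$, which gives $\size(T') \geq 8h$.
\end{proof}

The three choices of $g$ arise from $\mathtt{aa}$ by a deletion, a substitution, and an insertion, respectively.
In each case $\size(T') \geq 8h \geq 4\size - 56$, and $\size$ tends to infinity with $h$ by Theorem~\ref{theo:main}.
This completes the proof of Theorem~\ref{theo:tight}.

\section{Conclusions}

We derived the constant sensitivity of CDAWGs from two elementary facts: repeats with different numbers of occurrences extend to different maximal repeats, and an insertion into a trie creates at most two forks.
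With one more lemma, the same count gives the optimal factor $4$.
The upper bounds never use $|u| \leq 1$, so they also hold when a substring of any length is deleted or is replaced by one character.
We have not tried to optimize the additive constants in Theorem~\ref{theo:tight}.

\end{document}
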